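# Every normed space defines the natural numbers or an inner product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solovay, Arthan and Harrison showed that real inner product spaces have decidable two-sorted first-order theories, and they constructed normed spaces whose theories interpret second-order arithmetic. We prove that every real normed space defines either the natural numbers or an equivalent inner product. Hence a Banach space has an equivalent norm with a decidable theory iff it is isomorphic to a Hilbert space. The result has a uniform version: if the theory of a class of normed spaces is recursively enumerable, then its members are isomorphic to inner product spaces with a common bound on the distortion. The main geometric step shows that a space whose duality map sends every plane into a subspace of dimension at most $N$ has type 2, with a constant depending only on $N$.

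*Keywords:* decidability, definability, normed spaces, Hilbert spaces, duality map, type and cotype. *MSC:* 03D35, 03C65, 46B07, 46C15.

## 1. Introduction

A real normed space can be viewed as a first-order structure with one sort for its vectors and another for the ordered field of real numbers. Solovay, Arthan and Harrison (2012), cited below as SAH, found a sharp contrast in this setting. Tarski's decision procedure extends to inner product spaces of all dimensions, while second-order arithmetic reduces to the theory of normed spaces.

Their undecidability proofs use specially built norms, with the natural numbers drawn on the unit circle. This leaves open what happens in the spaces that analysts use, and where the boundary of decidability lies. One might hope for a decision procedure for $L_4$, whose norm is the fourth root of a polynomial, or at least for some well-chosen norm on some non-Hilbertian space.

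We show that no such procedure exists. Every normed space defines either the natural numbers or an inner product inducing an equivalent norm (Theorem 13). So second-order arithmetic reduces to the theory of any normed space that is not isomorphic to an inner product space. This applies, under every equivalent norm, to $\ell_p$ and $L_p$ for $p\ne2$, to $c_0$ and $C[0,1]$, and to the non-trivial weak Hilbert and twisted Hilbert spaces. With the decision procedure of SAH, it characterizes Hilbert spaces up to isomorphism as the Banach spaces that admit a decidable renorming (Corollary 14).

We also treat classes of spaces. If the theory of a class is decidable, or just recursively enumerable, then its members lie within a bounded Banach–Mazur distance of inner product spaces (Theorem 15). For example, each $\ell_4^n$ has a decidable theory, but the sentences true in all of them cannot be enumerated. None of these results assumes completeness or separability.

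The paper is organized as follows.

Section 2 fixes the language and introduces the *rank* of a norm, which counts how many linearly independent gradients it can have along a line.

Section 3 shows that a single formula defines an initial segment of the natural numbers whose length grows with the rank.

Section 4 proves that the rank bounds the type 2 constant. By Kwapień's theorem, a non-Hilbertian space therefore has infinite rank or has a dual of infinite rank.

Section 5 deals with the fact that the language has no sort for the dual. In a space of finite rank we find a definable family of functionals that is dense in the dual. If the space is also Hilbertian, we find a definable inner product.

Section 6 deduces the main theorems, and Section 7 discusses related work.

## 2. The language and the rank of a norm

### 2.1. Language and interpretation

We use the language $\mathcal L_N$ of SAH, with the ordered field operations on scalars, the vector space operations and the norm. The scalars are always interpreted as $\mathbb R$. "Definable" allows parameters unless we say otherwise. Limits and suprema of definable functions are definable. The theory $\mathrm{Th}(\mathcal C)$ of a class $\mathcal C$ is the set of sentences true in all its members.

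We need two results of SAH, from their Sections 6 and 3 respectively.

* Every inner product space has a decidable theory.
* If a formula without parameters defines $\mathbb N$ in some member of $\mathcal C$, then there is a primitive recursive reduction of the truths of second-order arithmetic to $\mathrm{Th}(\mathcal C)$.

### 2.2. Distortion and type

Let $D(X)$ be the infimum of those $K$ for which some inner product norm $|\cdot|$ on $X$ satisfies $|x|\le\|x\|\le K|x|$. We call $X$ *Hilbertian* if $D(X)<\infty$.

The symbols $\gamma_i$ denote independent standard Gaussian variables and the $\varepsilon_i$ denote independent random signs. For a random vector $V$, put $\|V\|_2=(\mathbb E\|V\|^2)^{1/2}$. Recall that $\|\sum\varepsilon_ix_i\|_2\le\sqrt{\pi/2}\,\|\sum\gamma_ix_i\|_2$. The *type 2 constant* $T(X)\le\infty$ is the least $T$ such that
$$\Big\|\sum\gamma_ix_i\Big\|_2\le T\Big(\sum\|x_i\|^2\Big)^{1/2}$$
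for all finite sequences in $X$. The theorem of Kwapień (1972), together with the bound of the cotype 2 constant of $X$ by $T(X^*)$, gives
$$D(X)\le T(X)\,T(X^*).\tag{1}$$
See Tomczak-Jaegermann (1989) for this quantitative form.

### 2.3. Rank

A *support functional* at $x$ is a $\phi\in X^*$ with $\|\phi\|\le1$ and $\phi(x)=\|x\|$. If it is unique, we call $x$ *smooth* and call $\phi$ the *gradient* $\nabla(x)$. Almost every point of a finite-dimensional space $F$ is smooth, and we write $\nabla_F$ for gradients in $F$. If $F\subseteq X$ and $p$ is smooth in $F$, then compactness of the unit ball of $F^*$ gives
$$\phi|_F\to\nabla_F(p)\quad\text{as }x\to p\text{ in }X,\text{ uniformly over support functionals }\phi\text{ at }x.\tag{2}$$

The *rank* $\rho(X)$ is the supremum of those $n$ for which some finite-dimensional subspace $F$ has $n$ collinear smooth points with linearly independent gradients in $F^*$. Points in a 2-dimensional subspace would do as well, since they can be rescaled to be collinear, and rescaling changes gradients only by a sign. By (2) and Fubini's theorem, a small translation lets us assume that almost every point of the line is smooth in $F$.

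Spaces of dimension at least 2 have rank at least 2, with equality for inner product spaces. In $\ell_4$ the gradient at $x+ty$ is a multiple of $(x+ty)^3$, so $\rho(\ell_4)\le4$. For $n\ge2$ we have $\rho(\ell_\infty^n)=n$, because the $n$ points $(\cos((i-j)\pi/n))_{j=1}^n$, $1\le i\le n$, lie in a plane and their gradients are the coordinate functionals.

**Lemma 1.** *For $N\ge1$, we have $\rho(X)\le N$ iff there is a map $J:X\to X^*$ that assigns a support functional to each point and sends each line into a subspace of dimension at most $N$. An ultraproduct, in the sense of Banach space theory, of spaces of rank at most $N$ has rank at most $N$.*

**Proof:** Given $J$, restricting functionals to finite-dimensional subspaces shows $\rho(X)\le N$.

For the converse, note that linear dependence of $N+1$ bounded functionals is preserved by weak\* limits. If $X$ is finite-dimensional, put $J(x)=\lim_v\nabla(x+v)$, along an ultrafilter containing the neighbourhoods of $0$ and the sets of full measure. In general, construct $J_F$ for each finite-dimensional $F$, extend each $J_F(x)$ to $X$ with the same norm, and take weak\* limits along an ultrafilter refining the order filter on these subspaces.

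For an ultraproduct, choose representatives $x\mapsto(x_i)$ linearly, using a Hamel basis, and put $J(x)(y)=\lim_iJ_i(x_i)(y_i)$. ∎

The next proof is the submultiplicativity argument of Maurey and Pisier (1976).

**Lemma 2.** *For each $N\ge1$ there are $C$ and $\kappa\in(0,\frac12]$ such that, in every space of rank at most $N$,*
$$\min_{i\le l}\|v_i\|\le C\,l^{-\kappa}\Big\|\sum_{i\le l}\gamma_iv_i\Big\|_2 .$$

**Proof:** Let $c_l\le\sqrt l$ be least such that $(\sum_{i\le l}\|v_i\|^2)^{1/2}\le c_l\|\sum_{i\le l}\varepsilon_iv_i\|_2$ in all these spaces. The $c_l$ are non-decreasing, and grouping terms gives $c_{kl}\le c_kc_l$. So it suffices to prove $c_n<\sqrt n$ for $n=N+1$.

If this fails, an ultraproduct contains $v_1,\dots,v_n$ with $\frac1n\sum\|v_i\|^2=1$ and $\|\sum\varepsilon_iv_i\|_2\le1$. Since $\mathbb E\|\sum\varepsilon_iv_i\|\ge\max\|v_i\|$, every $v_i$ and every signed sum has norm 1. A support functional at one $v_i$ then vanishes on the others. Thus the $v_i$ span an isometric copy of $\ell_\infty^n$, contradicting Lemma 1. ∎

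## 3. On defining the natural numbers in spaces of large rank

### 3.1. Approximate counting

Say that two sets of reals are *$\epsilon$-close* if each element of either is at distance less than $\epsilon$ from some element of the other. Given a formula $\theta(r;\bar a)$ with $r$ scalar, define the following formula, whose only free variable is $x$:
$$
\begin{aligned}
\mathsf{Nat}_\theta(x):={}&\forall\epsilon\in(0,\tfrac12)\ \exists\bar a\ \Big[\exists r\,\big(\theta(r;\bar a)\wedge|r-x|<\epsilon\big)\wedge{}\\
&\forall r\,\Big(\theta(r;\bar a)\Rightarrow|r|<\epsilon\vee\big(r>0\wedge\exists r'\,(\theta(r';\bar a)\wedge|r-r'-1|<\epsilon)\big)\Big)\Big].
\end{aligned}
$$

**Lemma 3.** *In every normed space, $\mathsf{Nat}_\theta$ defines a subset of $\mathbb N$. This subset contains $0,\dots,n$ if, for every $\epsilon>0$, some instance of $\theta$ defines a set $\epsilon$-close to $\{0,\dots,n\}$.*

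**Proof:** Suppose $\mathsf{Nat}_\theta(x)$ holds and fix $\epsilon$. Starting near $x$, pass repeatedly from $r$ to $r'$. Each step starts at a positive number and decreases it by more than $\frac12$. So we reach $(-\epsilon,\epsilon)$ after $m\le2|x|+2$ steps, and $|x-m|<(m+2)\epsilon$. As $\epsilon$ is arbitrary, $x\in\mathbb N$. For the second assertion, use a set that is $\epsilon/2$-close to $\{0,\dots,n\}$. ∎

### 3.2. Coding with five vectors

The following formulas have vector parameters $x,y,h_1,h_2,h_3$ and scalar parameters $\alpha,\beta,\eta,\delta,K,s$. We abbreviate $\|x+ty+h\|-\|x+ty\|$ to $f(t,h)$.
$$
\begin{aligned}
\mathsf Z(t)&:=0\le t\le1\wedge|f(t,h_1)+\alpha t+\beta|<\eta,\\
\mathsf{Sel}(t)&:=\mathsf Z(t)\wedge\forall t'\,\big(\mathsf Z(t')\wedge t'<t-\delta\Rightarrow f(t,h_2)>K|f(t',h_2)|\big),\\
\mathsf{Code}(r)&:=\exists t\,\big(\mathsf{Sel}(t)\wedge f(t,h_3)=sr\big).
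\end{aligned}
$$
The first formula will cut out finitely many small clusters on a line. The second selects clusters with independent gradients, and the third labels them. There are no vector quantifiers, which will later let us apply these formulas in the dual.

**Lemma 4.** *Let $\rho(Y)\ge3(n+1)$ and $\epsilon>0$. There are values of the scalar parameters, and a non-empty open set of vector parameters in $Y^5$, for which $\mathsf{Code}$ defines a set $\epsilon$-close to $\{0,\dots,n\}$.*

**Proof:** Choose a finite-dimensional $F\subseteq Y$ and a line $x+ty$ in $F$ such that $\phi_t=\nabla_F(x+ty)$ exists for almost all $t$, and takes independent values at points $t_j\in(0,1)$, $1\le j\le3(n+1)$. By (2), there are disjoint intervals $[t_j,t_j']\subset(0,1)$, with $t_j'>t_j$ and $\phi_{t_j'}$ defined, such that any choice of one gradient from each interval is independent.

*Choice of $h_1$.* Put $\Gamma(t)=(\phi_t,t,1)\in F^*\times\mathbb R^2$. The $\Gamma(t_j)$ are independent, and $\Gamma(t_j')$ is not a multiple of $\Gamma(t_j)$. Whenever $\Gamma(t_j')$ is a combination of the $\Gamma(t_i)$, join $j$ to one index $i\ne j$ with a non-zero coefficient. No subgraph of the resulting graph has more edges than vertices, so it is 3-colourable. A largest colour class is a set $A$ of at least $n+1$ indices with
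$$\Gamma(t_j')\notin\operatorname{span}\{\Gamma(t_i):i\in A\}\qquad(j\in A).$$

Take a linear form vanishing on this span but at none of these $\Gamma(t'_j)$. Perturb it to have opposite signs at $\Gamma(t_j)$ and $\Gamma(t_j')$ for each $j\in A$. Its value at $\Gamma(t)$ has the form $\phi_t(k)+\alpha_0t+\beta_0$ with $k\in F$. Let $(h_1,\alpha,\beta)$ be a sufficiently small positive multiple of $(k,\alpha_0,\beta_0)$. Then
$$g(t)=f(t,h_1)+\alpha t+\beta$$
changes sign on each $[t_j,t_j']$, $j\in A$.

A Lipschitz function on $[0,1]$ has almost all its level sets finite, and it maps null sets to null sets. So, after a small change in $\beta$, the zero set $Z_0$ of $g$ in $[0,1]$ is finite and $\phi_z$ exists for all $z\in Z_0$. These gradients span a space of dimension at least $n+1$.

*Choice of $h_2$ and $h_3$.* Let $z_0<\dots<z_q$ be the points of $Z_0$ whose gradient is outside the span of the gradients at earlier points of $Z_0$. Then $q\ge n$ and $z_0=\min Z_0$. For $z\in Z_0$ write $\phi_z=\sum_{z_j\le z}c_{zj}\phi_{z_j}$, and take $K>\max_z\sum_j|c_{zj}|\ge1$. Choose $k_2,k_3\in F$ with
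$$\phi_{z_j}(k_2)=K^{2j},\qquad\phi_{z_j}(k_3)=\min(j,n).$$
If $z_j$ is the last of the selected points with $z_j\le z$, then $|\phi_z(k_2)|<K^{2j+1}$. Consequently:

* if $z$ is one of the $z_j$, then $\phi_z(k_2)>K|\phi_{z'}(k_2)|$ for all $z'<z$ in $Z_0$;
* for any other $z\in Z_0$, we have $\phi_z(k_2)<K|\phi_{z'}(k_2)|$ for some $z'<z$ in $Z_0$.

Put $h_2=sk_2$ and $h_3=sk_3$. For small $s>0$, the same strict inequalities hold with $f(\cdot,h_2)$ in place of $\phi_\cdot(k_2)$, and $|f(z_j,h_3)/s-\min(j,n)|<\epsilon$.

*Stability.* Take $\delta>0$ with $2\delta$ smaller than every gap in $Z_0$. There is a positive $\delta'<\delta/2$ such that all these inequalities survive moving the points of $Z_0$ by less than $\delta'$ and slightly perturbing the five vectors. Choose $\eta>0$ with $|g|\ge2\eta$ on the part of $[0,1]$ outside the open $\delta'$-neighbourhood of $Z_0$.

For all sufficiently small perturbations of the vectors in $Y$, the set defined by $\mathsf Z$ contains $Z_0$ and lies in that neighbourhood. If $t,t'$ are within $\delta'$ of $z,z'\in Z_0$, then $t'<t-\delta$ iff $z'<z$. So $\mathsf{Sel}$ holds exactly at the points of $\mathsf Z$ near some $z_j$, and $\mathsf{Code}$ defines a set of the required kind. ∎

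## 4. Spaces of finite rank have type 2

**Theorem 5.** *For every $N$ there is a constant $C_N$ such that $\rho(X)\le N$ implies $T(X)\le C_N$.*

We express the norm of a nearly extremal Gaussian sum through an averaged second derivative of the norm. We then compare that derivative with a difference quotient at a fixed scale. The rank condition makes the discrepancies at the intermediate scales summable.

We use the Mecke formula (Last and Penrose, 2017, Theorem 4.1). For a Poisson process $\mathcal P$ of intensity $\mu$, it states that
$$\mathbb E\sum_{z\in\mathcal P}f(z,\mathcal P)=\int\mathbb Ef(z,\mathcal P\cup\{z\})\,d\mu(z).$$
We write $H_m$ for the monic Hermite polynomial of degree $m$ for the standard Gaussian measure.

**Proof:** We may assume that $X$ is non-zero and finite-dimensional, so that $1\le T=T(X)<\infty$. In this proof $C$ denotes constants depending only on $N$. Fix an odd integer $m=2k+1\ge\max(N,3)$.

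*Step 1: a random base point.* Choose non-zero $x_i$ with $\sum\|x_i\|^2=1$ such that $G=\sum\gamma_ix_i$ has $\|G\|_2\ge T/2$. The Gaussian Poincaré inequality gives $\operatorname{Var}\|G\|\le1$, so $\mathbb E\|G\|\ge T/2-1$.

From now on we work in the span of the $x_i$, and take gradients there. Give this space the inner product for which $G$ is standard Gaussian. Its norm $|\cdot|$ satisfies $\|x\|\le|x|$, since $\mathbb E\phi(G)^2\le\|\phi\|^2$. Let $\xi$ take each of the values $\pm x_i/\|x_i\|$ with probability $\|x_i\|^2/2$. Then $\xi$ is symmetric, $\|\xi\|=1$, and $\xi$ has identity covariance.

Let $\delta\in(0,\frac12]$ and $\tau_0\in(0,1]$ be parameters, to be chosen at the end. Independently of $G$, take a Poisson process $(\tau_i)$ on $(0,\tau_0]$ with intensity $\lambda(\tau)=\tau^{\delta-2}$. Mark each point independently with a copy $\xi_i$ of $\xi$ and a standard Gaussian $g_i$. Put
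$$S=\sum_i\sqrt{\tau_i}\,g_i\xi_i,\qquad B=G+S.$$
The series converges in $L_2$, with $\|S\|_2^2\le T^2\tau_0^\delta/\delta$. The vector $B$ has a density, so any fixed translate of it is almost surely smooth.

Below, $\xi$ and a standard Gaussian $g$ are independent of each other and of everything above. Define
$$\psi(s)=\mathbb E\,\nabla(B+s\xi)(\xi).$$
Then $|\psi|\le1$. Because of the convolution with $G$, the function $\psi$ is smooth and each of its derivatives is bounded. As $\xi$ and $G$ have the same covariance, Gaussian integration by parts gives $\psi'(0)=\mathbb E\nabla(B)(G)$. Since $\nabla(B)(G)=\|B\|-\nabla(B)(S)\ge\|G\|-2\|S\|$, we obtain
$$\psi'(0)\ge T/2-1-2T\delta^{-1/2}\tau_0^{\delta/2}.\tag{3}$$

*Step 2: reduction to one scale.* Let $u(\tau)=\mathbb E\psi'(\sqrt\tau g)$. The heat equation and integration by parts give
$$u^{(j)}(\tau)=2^{-j}\tau^{-j-1/2}\,\mathbb E\big[H_{2j+1}(g)\psi(\sqrt\tau g)\big].$$
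Taylor's formula at $\tau_0$, with integral remainder involving $u^{(k)}$, now yields
$$\psi'(0)=u(0)\le C\tau_0^{-1/2}+C\sum_a|\Delta_a|.\tag{4}$$
Here $a$ runs over $\tau_0,\tau_0/2,\tau_0/4,\dots$, and, with $I=(a/2,a]$,
$$\Delta_a=\int_I\tau^{-3/2}\,\mathbb E\big[H_m(g)\,\nabla(B+\sqrt\tau g\xi)(\xi)\big]\,d\tau .$$
We will find $c\in(0,\frac12]$, depending only on $N$, such that
$$|\Delta_a|\le CTa^{c-\delta/2}.\tag{5}$$
Granting this, take $\delta=c$. Then (3) and (4) give $T/2\le C\tau_0^{-1/2}+CT\tau_0^{c/2}$, and a small enough $\tau_0$, depending only on $N$, bounds $T$.

*Step 3: splitting $\xi$.* Fix $a$ and put $d=a^{-1/16}\ge1$. Choose an orthonormal basis $(v_l)$ successively, each $v_l$ having the largest possible $\|v_l\|$. Lemma 2 gives $\|v_l\|\le CTl^{-\kappa}$. Let $\Pi$ be the orthogonal projection onto the span of the $v_l$ with $l\le d$. Then
$$\|x-\Pi x\|\le CTd^{-\kappa}|x|,\qquad\mathbb E|\Pi\xi|^2\le d.$$
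Let $\xi'=\Pi\xi$ if $|\Pi\xi|\le d$, and let $\xi'=0$ otherwise. The second case has probability at most $1/d$. Hence $\xi''=\xi-\xi'$ satisfies
$$\|\xi''\|\le2d,\qquad\sup_{\|\phi\|\le1}\mathbb E\phi(\xi'')^2\le CT^2d^{-2\kappa}.\tag{6}$$
Split each $\xi_i$ in the same way. Write $\Delta_a=\Delta'+\Delta''$, where the gradient in the integrand is applied to $\xi'$ and to $\xi''$ respectively.

*Step 4: the estimate for $\Delta'$.* Put
$$R_\tau=\|B+\sqrt\tau g\xi\|-\|B\|-\sqrt\tau g\,\nabla(B)(\xi),$$
so that $0\le R_\tau\le2\sqrt\tau|g|$. By convexity, $\mathbb ER_\tau\le\mathbb E\nabla(B+\sqrt\tau g\xi)(\sqrt\tau g\xi)$. Let $S_I$ be the part of $S$ with $\tau_i\in I$. The Mecke formula gives
$$\int_I\mathbb ER_\tau\,\lambda(\tau)\,d\tau\le\mathbb E\nabla(B)(S_I)\le\|S_I\|_2\le CT,$$
so $\int_I\mathbb ER_\tau\,d\tau\le CTa^{2-\delta}$.

Integrate by parts in $G$, use the orthogonality of $H_m(g)$ to $1$ and $g$, and apply the Cauchy–Schwarz inequality:
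$$
\begin{aligned}
\big|\mathbb E[H_m(g)\nabla(B+\sqrt\tau g\xi)(\xi')]\big|&=\big|\mathbb E[H_m(g)\langle G,\xi'\rangle R_\tau]\big|\\
&\le(\mathbb ER_\tau)^{1/2}\big(\mathbb E[H_m(g)^2\langle G,\xi'\rangle^2R_\tau]\big)^{1/2}\\
&\le C(\mathbb ER_\tau)^{1/2}d^{1/2}a^{1/4}.
\end{aligned}
$$
Integration against $\tau^{-3/2}$ over $I$ gives
$$|\Delta'|\le CT^{1/2}d^{1/2}a^{1/4-\delta/2}\le CTa^{7/32-\delta/2}.\tag{7}$$

*Step 5: a random plane.* Take independent copies $\tilde G,\tilde g_i$ of $G,g_i$. Put $G_\theta=G\cos\theta+\tilde G\sin\theta$ and $g_{i,\theta}=g_i\cos\theta+\tilde g_i\sin\theta$. Form $B_\theta$ from these, keeping the same $\tau_i$ and $\xi_i$. For each outcome, all the $B_\theta$ lie in one subspace of dimension at most 2.

In the rest of the proof, sums run over the finitely many $i$ with $\tau_i\in I$. Put $w_i=\tau_i^{1/2-\delta}$, so that
$$\mathbb E\sum w_i^2\le Ca^{-\delta},\qquad\mathbb E\sum w_i^4\le Ca^{1-3\delta}\le Ca^{-2\delta}d^{-8}.\tag{8}$$
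Define
$$V_\theta=\sum w_iH_m(g_{i,\theta})\xi_i'',\qquad Y_\theta=\nabla(B_\theta)(V_\theta).$$
The law of $Y_\theta$ does not depend on $\theta$, and $\mathbb EY_\theta=\Delta''$ by the Mecke formula.

We first claim that
$$\|Y_\theta\|_2\le\|V_0\|_2\le CTa^{-\delta/2}.\tag{9}$$
Write $p_i=w_iH_m(g_i)$. The required bound for $\sum p_i\xi_i$ follows from symmetry, the definition of $T$ and (8). For $\sum p_i\xi_i'$, let $A=\sum p_i^2\,\xi_i'\otimes\xi_i'$. The $\xi_i'$ are symmetric. Comparing a Gaussian vector of covariance $A$ with $\|A\|_{\rm op}^{1/2}G$, we therefore have
$$\Big\|\sum p_i\xi_i'\Big\|_2^2\le C\Big\|\sum\gamma_ip_i\xi_i'\Big\|_2^2\le CT^2\,\mathbb E\|A\|_{\rm op},$$
where the $\gamma_i$ are fresh independent Gaussians. Now $\|\mathbb EA\|_{\rm op}\le Ca^{-\delta}$. The variance formula for Poisson sums gives
$$\mathbb E\|A-\mathbb EA\|_{\rm HS}^2=\mathbb E\sum p_i^4|\xi_i'|^4\le Ca^{-2\delta}.$$
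This proves (9).

Next define $e(\theta,\sigma)$ by
$$\nabla(B_\theta)(V_\sigma)=\cos^m(\theta-\sigma)\,Y_\theta+e(\theta,\sigma).\tag{10}$$
Thus
$$e(\theta,\sigma)=\sum w_i\big[H_m(g_{i,\sigma})-\cos^m(\theta-\sigma)H_m(g_{i,\theta})\big]\,\nabla(B_\theta)(\xi_i'').$$
Condition on $G_\theta$ and on all the $\tau_i,\xi_i,g_{i,\theta}$. This fixes $B_\theta$. The brackets are then independent, they are centred by Mehler's formula, and their variances are at most $C(1+g_{i,\theta}^{2m})$. With $b_i=w_i^2(1+g_{i,\theta}^{2m})$, it follows that
$$\mathbb E\,e(\theta,\sigma)^2\le C\,\mathbb E\sup_{\|\phi\|\le1}\sum b_i\phi(\xi_i'')^2.$$

The $b_i$ are independent of the marks $\xi_i$. Condition on the $b_i$, and use (6), symmetrization and the contraction principle for Lipschitz functions (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). The expected supremum is then at most
$$CT^2d^{-2\kappa}\sum b_i+Cd\,\mathbb E\Big\|\sum\varepsilon_ib_i\xi_i''\Big\|\le CT^2d^{-2\kappa}\sum b_i+CTd^2\Big(\sum b_i^2\Big)^{1/2}.$$
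By (8), we conclude that
$$\|e(\theta,\sigma)\|_2\le CTa^{-\delta/2}d^{-\kappa}.\tag{11}$$

*Step 6: use of the rank.* Fix $\sigma_j=j/m$ for $0\le j\le m$, and put $e_\theta=\max_j|e(\theta,\sigma_j)|$. For $K\ge1$, call $\theta\in[0,1]$ *bad* if $B_\theta$ is smooth and $|Y_\theta|>Ke_\theta$.

Suppose that $\theta_0,\dots,\theta_m$ are bad. Since $m+1>N$, their gradients are dependent, so the matrix $\big(\nabla(B_{\theta_i})(V_{\sigma_j})/Y_{\theta_i}\big)$ is singular. By (10),
$$\big|\det\big(\cos^m(\theta_i-\sigma_j)\big)\big|\le C/K.$$
The functions $\cos^m(\theta-\sigma_j)$ form a basis of the forms of degree $m$ in $\cos\theta$ and $\sin\theta$. By Vandermonde's formula, the determinant is therefore a fixed non-zero multiple of $\prod_{i<j}\sin(\theta_i-\theta_j)$.

A set of measure $\mu>0$ contains $m+1$ points at mutual distances at least $\mu/(2m+2)$. Hence, for each outcome, the bad set has measure at most $CK^{-1/M}$, where $M=m(m+1)/2$. Average over $\theta\in[0,1]$, using (11) off the bad set and Cauchy–Schwarz with (9) on it. This gives
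$$|\Delta''|\le\mathbb E\int_0^1|Y_\theta|\,d\theta\le CTa^{-\delta/2}\big(Kd^{-\kappa}+K^{-1/(2M)}\big).$$
Take $K=d^{\kappa/2}$. Together with (7), this proves (5) with $c=\kappa/(64M)$. ∎

**Corollary 6.** *If $\rho(X)\le N$ and $\rho(X^*)\le N$, then $D(X)\le C_N^2$.*

**Proof:** Combine Theorem 5 with (1). ∎

The example of $\ell_4$ shows that the condition on the dual is needed.

## 5. Definable linear and quadratic forms in spaces of finite rank

### 5.1. A functional inequality

The following lemma combines Fréchet's differencing argument with the proof of the inequality of Marchaud (1927).

**Lemma 7.** *Let $\Theta\subset\mathbb R$ have $n+1\ge3$ elements. For $t\in\Theta$, let $\sigma_t$ be a bounded map from a normed space $X$ to a fixed Banach space, with $\sigma_t(0)=0$. Put*
$$\eta(r)=\sup_{\|x\|,\|y\|\le r}\Big\|\sum_{t\in\Theta}\sigma_t(x+ty)\Big\|.$$
*Then the following hold for each $s\in\Theta$, with $C$ depending only on $\Theta$.*

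*(i) $\|\sigma_s(h)\|\le C\sum_{j\ge0}2^{-j}\eta(C2^j\|h\|)$.*

*(ii) If $\|\sigma_s\|\le A$ everywhere and $\eta(r)\le Ar^{3/2}$ for all $r$, then there is a bounded linear map $L$, of norm at most $CA$, with $\|\sigma_s(h)-Lh\|\le CA\|h\|^{3/2}$.*

**Proof:** Write $\sigma=\sigma_s$, and let $\Delta_h$ denote the difference operator with step $h$. For $t\ne s$, translating $(x,y)$ by $(-th,h)/(s-t)$ fixes $x+ty$ and moves $x+sy$ by $h$. Taking one such difference for each $t\ne s$ eliminates all the other terms, so
$$\|\Delta_{h_1}\cdots\Delta_{h_n}\sigma(x)\|\le2^n\eta(Cr)\qquad(\|x\|,\|h_i\|\le r).\tag{12}$$

Let $(\mathcal D\sigma)(h)=\sigma(2h)$ and $\omega=\prod_{k=1}^{n-1}(1-2^{-k}\mathcal D)\sigma$. After adding a multiple of $\sigma(0)=0$, the expression for $\omega(h)$ is a linear combination of the $\sigma(jh)$, $0\le j\le2^{n-1}$, whose coefficients annihilate all polynomials in $j$ of degree less than $n$. It is thus a combination of $n$th differences, and $\|\omega(h)\|\le C\eta(C\|h\|)$.

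The operator $\mathcal D$ is an isometry on bounded maps, so each factor can be inverted by a Neumann series. The coefficient of $\mathcal D^j$ in the product of the inverses is $O(2^{-j})$. This proves (i).

For (ii), invert only the factors with $k\ge2$. The coefficients are now $O(4^{-j})$, which gives $\|\sigma(h)-\frac12\sigma(2h)\|\le CA\|h\|^{3/2}$. So $Lh=\lim_j2^j\sigma(2^{-j}h)$ exists and satisfies the stated error estimate. Since $L(2h)=2Lh$, we also have $\|Lh\|\le CA\|h\|$. By (12), all $n$th differences of $L$ vanish. Hence $(i,j)\mapsto L(ih+jh')$ is a polynomial on $\mathbb Z^2$ of at most linear growth, vanishing at the origin. So $L$ is additive, and, being bounded, it is linear. ∎

### 5.2. Lines of maximal rank

For the rest of Section 5, let $2\le N=\rho(X)<\infty$ and fix $J$ as in Lemma 1. Constants may now depend on $X$ and on the choices made below.

We identify $\ell=(x,y)\in X^2$ with the line $\ell(t)=x+ty$, give $X^2$ the maximum norm, and write $\ell+h=(x+h,y)$.

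Choose a line $\ell_0$ in a finite-dimensional $F$ that witnesses the rank at a set $\Theta_1$ of $N$ parameters, with almost all its points smooth in $F$. Choose an $N$-dimensional $E\subseteq F$ on which these gradients remain independent. Moving the parameters slightly gives a second set $\Theta_2$, disjoint from $\Theta_1$, with the same properties. Put $\Theta=\Theta_1\cup\Theta_2$. For $s\in\Theta$, let $\Theta^s$ be whichever of $\Theta_1,\Theta_2$ does not contain $s$.

By (2), the following holds for $\ell$ near $\ell_0$ and $i=1,2$.

> $(*)$ Any choice of support functionals at the points $\ell(t)$, $t\in\Theta_i$, restricts to a basis of $E^*$. The dual bases are uniformly bounded.

For such $\ell$, the space $W(\ell)=\operatorname{span}\{J(\ell(t)):t\in\Theta\}$ has dimension exactly $N$. Let $K(\ell)\subseteq X$ be the common kernel of its members. Let $P(\ell)$ be the projection onto $E$ with kernel $K(\ell)$. These projections are uniformly bounded, and $W(\ell)=\{\zeta P(\ell):\zeta\in E^*\}$. Finally put
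$$\Phi_\ell(u)=\sum_{t\in\Theta}\big(\|\ell(t)+u\|-\|\ell(t)\|\big).$$
Each summand is non-negative when $u\in K(\ell)$.

**Lemma 8.** *There is an open ball $\Omega$ about $\ell_0$ on which $(*)$ holds, $P$ is Hölder continuous with exponent $3/4$, and*
$$\Phi_\ell(u)\le C\|u\|^{7/4}\qquad(u\in K(\ell)).$$
*In particular, for $\ell\in\Omega$ and $t\in\Theta$, every support functional at $\ell(t)$ belongs to $W(\ell)$.*

**Proof:** For $s\in\Theta$ there is a unique relation
$$J(\ell(s))=\sum_{t\in\Theta^s}a_{st}(\ell)J(\ell(t)).\tag{13}$$
Its coefficients are determined by restriction to $E$, so they are continuous at $\ell_0$ by (2). Given $\epsilon\in(0,1)$, choose $r_0$ so that, on the ball of radius $2r_0$ about $\ell_0$, $(*)$ holds and the coefficients oscillate by at most $\epsilon$. Let $\Omega$ have radius $r_0$.

Fix $\ell\in\Omega$ and put
$$\sigma_t(h)=J(\ell(t)+h)|_{K(\ell)},\qquad\mu(r)=\max_t\sup_{\|h\|\le r}\|\sigma_t(h)\|\le1.$$
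Apply (13) to the line $\ell+(x,y)$ when $r\le r_0$, and use boundedness when $r>r_0$. For $\|x\|,\|y\|\le r$ this gives
$$\Big\|\sigma_s(x+sy)-\sum_{t\in\Theta^s}a_{st}(\ell)\sigma_t(x+ty)\Big\|\le N\epsilon\mu(Cr)+C(r/r_0)^{3/4}.$$
By Lemma 7(i),
$$\mu(r)\le C\epsilon\sum_{j\ge0}2^{-j}\mu(C2^jr)+C(r/r_0)^{3/4},$$
where $C$ is independent of $\epsilon$, $r_0$ and $\ell$. For $b>0$, the finite number $M_b=\sup_r\mu(r)/(r+b)^{3/4}$ therefore satisfies $M_b\le C\epsilon M_b+Cr_0^{-3/4}$. Fix $\epsilon$ with $C\epsilon\le\frac12$ and let $b\to0$. Absorbing $r_0$ into the constant, we get
$$|J(\ell(t)+h)(u)|\le C\|h\|^{3/4}\|u\|\qquad(u\in K(\ell),\ h\in X).\tag{14}$$

By $(*)$, it follows that $\|P(\ell')u\|\le C\|\ell'-\ell\|^{3/4}\|u\|$ for $\ell'\in\Omega$ and $u\in K(\ell)$. Since $P(\ell')-P(\ell)=P(\ell')(1-P(\ell))$, the map $P$ is Hölder. Convexity gives
$$\Phi_\ell(u)\le\sum_tJ(\ell(t)+u)(u),\tag{15}$$
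so (14) also gives the bound on $\Phi_\ell$. That bound forces every support functional at $\ell(t)$ to vanish on $K(\ell)$. ∎

**Lemma 9.** *For $\ell\in\Omega$ and $r>0$ there is $c>0$ such that $\Phi_\ell(u)\ge c\|u\|$ whenever $u\in K(\ell)$ and $\|u\|\ge r$.*

**Proof:** Otherwise, by convexity, there are $u_n\in K(\ell)$ with $\|u_n\|=r$ and $\Phi_\ell(u_n)\to0$. They determine a vector $u\ne0$ in an ultrapower $\hat X$. For $t\in\Theta$, the convex function $b\mapsto\|\ell(t)+bu\|$ attains its minimum at $0$ and at $1$. Let $b_t\in[1,\infty)$ be its largest minimizer.

Choose a small slope $\alpha$ for which the numbers $b_t-\alpha t$ are distinct, and choose $\beta$ just above the least of them. Then $\alpha s+\beta>b_s$ for one $s\in\Theta$, while $0<\alpha t+\beta<b_t$ for all other $t\in\Theta$.

Let $\phi_t$ be any support functionals at the collinear points $\ell(t)+(\alpha t+\beta)u$ of $\hat X$. For $t\ne s$ the norm is locally constant in the direction $u$. So $\phi_t(u)=0$, and $\phi_t|_X$ is a support functional at $\ell(t)$. On the other hand $\phi_s(u)>0$. By $(*)$, the $N+1$ functionals $\phi_t$, $t\in\Theta^s\cup\{s\}$, are independent. This contradicts Lemma 1 for $\hat X$. ∎

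### 5.3. Defining a dense subset of the dual

**Theorem 10.** *The linear combinations of at most $2N$ gradients at smooth points of $X$ are norm dense in $X^*$.*

**Proof:** Let $\ell\in\Omega$. For almost all small $e\in E$, the norm restricted to $\ell(t)+E$ is differentiable at $\ell(t)+e$ for every $t\in\Theta$. These points are then smooth in $X$, since their support functionals lie in $W(\ell+e)$ and so are determined by restriction to $E$. As $P$ is continuous, every member of $W(\ell)$ is a limit of combinations of $N$ gradients. It remains to approximate each $\chi\in X^*$ from a sum $W(\ell)+W(\ell')$ with $\ell,\ell'\in\Omega$.

Fix $\ell\in\Omega$, and fix $r>0$ such that $\ell+h\in\Omega$ for $\|h\|\le r$. Take $c$ from Lemma 9, and scale $\chi$ so that $\|\chi\|\le c/2$. On $K(\ell)$ the function $\Phi_\ell-\chi$ is bounded below, vanishes at $0$, and is at least $cr/2$ where $\|h\|\ge r$.

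Let $0<\epsilon<cr/2$, and take $h\in K(\ell)$ at which this function is within $\epsilon$ of its infimum. Then $\|h\|<r$. For $u\in K(\ell)\cap K(\ell+h)$ we have
$$\chi(u)\le\Phi_\ell(h+u)-\Phi_\ell(h)+\epsilon=\Phi_{\ell+h}(u)+\epsilon\le C\|u\|^{7/4}+\epsilon.$$
Taking $\|u\|=\epsilon^{4/7}$ shows that $\chi$ has norm at most $C\epsilon^{3/7}$ on this intersection. By the Hahn–Banach theorem, $\chi$ is within that distance of its annihilator, which is $W(\ell)+W(\ell+h)$. ∎

### 5.4. Defining an inner product

We next show that $P$ has a derivative. The coefficients in (13) may be too irregular for Lemma 7(ii), so we first replace $J$ by better behaved maps.

**Lemma 11.** *There are a non-empty open $\Omega_1\subseteq\Omega$ and constants $C,r_1>0$ with the following property. For each $\ell\in\Omega_1$ there is a bounded bilinear map $\Lambda_\ell:X\times K(\ell)\to E$ such that*
$$\|P(\ell+h)u-\Lambda_\ell(h,u)\|\le C\|h\|^{3/2}\|u\|\qquad(\|h\|\le r_1,\ u\in K(\ell)).$$

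**Proof:** For $t\in\Theta$ and $p\in\{\ell(t):\ell\in\Omega\}$, put
$$U_t(p)=\bigcap\{W(\ell):\ell\in\Omega,\ \ell(t)=p\}.$$
This space contains $J(p)$. Choose $\ell_1\in\Omega$ minimizing $\sum_t\dim U_t(\ell_1(t))$.

Fix $t$ and put $p=\ell_1(t)$. There are finitely many lines $\ell^1,\dots,\ell^k\in\Omega$ with $\ell^i(t)=p$ and $U_t(p)=\bigcap_iW(\ell^i)$. For small $h$, define $A(h):E^*\to(X^*)^k$ by
$$A(h)\zeta=\big(\zeta P(\ell^i+h)-\zeta P(\ell^1+h)\big)_{i\le k}.$$
The map $\zeta\mapsto\zeta P(\ell^1+h)$ identifies $\ker A(h)$ with $\bigcap_iW(\ell^i+h)$, which contains $U_t(p+h)$. Continuity of $A$ gives, for small $h$,
$$\dim U_t(p+h)\le\dim\ker A(h)\le\dim\ker A(0)=\dim U_t(p).$$
This holds for every $t$. Comparing $\ell_1$ with $\ell_1+h$, minimality forces equality throughout.

Let $M$ be a complement of $\ker A(0)$ in $E^*$, and let $L:(X^*)^k\to M$ be a bounded left inverse of $A(0)|_M$. For small $h$ the map $LA(h)|_M$ is invertible. Counting dimensions gives $\ker A(h)=\ker LA(h)$. With $\zeta_0=J(p)|_E$, put
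$$\zeta(h)=\zeta_0-(LA(h)|_M)^{-1}LA(h)\zeta_0,\qquad j_t(p+h)=\zeta(h)P(\ell^1+h).$$
Then $j_t$ is $3/4$-Hölder near $p$, with $j_t(p)=J(p)$ and $j_t(p+h)\in U_t(p+h)$.

For $\ell$ near $\ell_1$, each family $(j_t(\ell(t)))_{t\in\Theta_i}$ is therefore a basis of $W(\ell)$. So (13) holds with the $j_t$ in place of $J$, and its new coefficients are $3/4$-Hölder.

Repeat the construction in Lemma 8 with $\sigma_t(h)=j_t(\ell(t)+h)|_{K(\ell)}$, extended by zero outside a fixed small ball. At scale $r$, both the $\sigma_t$ and the changes in the coefficients are $O(r^{3/4})$. Hence $\eta(r)\le Cr^{3/2}$ for small $r$, and for all $r$ by boundedness. Lemma 7(ii) gives uniformly bounded bilinear forms $L_t$ with
$$j_t(\ell(t)+h)(u)=L_t(h,u)+O(\|h\|^{3/2}\|u\|)\qquad(u\in K(\ell)),$$
uniformly for $\ell$ in a neighbourhood $\Omega_1$ of $\ell_1$.

Finally, $P(\ell+h)u=\sum_{t\in\Theta_1}j_t(\ell(t)+h)(u)\,e_t(\ell+h)$, where the $e_t(\ell+h)$ form the dual basis of $E$. These vectors are $3/4$-Hölder in $h$, so we can take $\Lambda_\ell(h,u)=\sum_{t\in\Theta_1}L_t(h,u)e_t(\ell)$. ∎

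**Theorem 12.** *A Hilbertian normed space of finite rank defines an inner product inducing an equivalent norm.*

**Proof:** In finite dimensions, coordinates with respect to a basis are definable. So assume $X$ is infinite-dimensional, and let $|\cdot|$ be an equivalent inner product norm, not assumed definable.

For $\ell\in\Omega$ we have
$$u\in K(\ell)\iff\forall b\ \bigwedge_{t\in\Theta}\|\ell(t)+bu\|\ge\|\ell(t)\|.$$
Indeed, the right side says that some support functional at each $\ell(t)$ vanishes on $u$, and such functionals span $W(\ell)$ by $(*)$ and Lemma 8. Thus $P$ is definable from $\Theta$ and a basis of $E$. So is $\Lambda_\ell(h,u)=\lim_{b\to0}P(\ell+bh)u/b$.

*Finding a non-degenerate $\Lambda$.* Fix $\ell\in\Omega_1$, and fix $r>0$ with $\ell+h\in\Omega_1$ for $|h|\le2r$. By Lemma 9 there is $c>0$ such that $\Phi_\ell(h)-c|h|^2$ has a positive lower bound on $\{h\in K(\ell):r\le|h|\le2r\}$. Take $h$ at which this function is within $\epsilon$ of its infimum on $\{h\in K(\ell):|h|\le2r\}$. For small $\epsilon$ we have $|h|<r$.

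Put $\ell'=\ell+h$, $\Lambda=\Lambda_{\ell'}$ and $X_1=K(\ell)\cap K(\ell')\cap h^\perp$. For $u\in X_1$ of sufficiently small norm, (15) and Lemma 11 give
$$c|u|^2-\epsilon\le\Phi_{\ell'}(u)\le2N\|P(\ell'+u)u\|\le2N\|\Lambda(u,u)\|+C|u|^{5/2}.$$
Neither $C$ nor the permitted size of $u$ depends on $\epsilon$. Fix a permitted radius $r_2$ with $Cr_2^{1/2}\le c/4$, and then take $\epsilon\le cr_2^2/4$. Applying the inequality with $|u|=r_2$ and rescaling, we get
$$\|\Lambda(u,u)\|\ge\frac c{4N}|u|^2\qquad(u\in X_1).$$

*Passing to a scalar form.* Let $Y$ range over the closed subspaces of finite codimension in $X_1$, and put
$$R=\bigcap_Y\overline{\{\Lambda(u,u):u\in Y,\ |u|=1\}}\subseteq E.$$
This is a non-empty compact set that omits $0$. It is also convex. Given $a,a'\in R$ and $Y$, choose a unit vector $u\in Y$ with $\Lambda(u,u)$ near $a$. The conditions $u'\perp u$ and $\Lambda(u,u')=\Lambda(u',u)=0$ have finite codimension. So some unit vector $u'\in Y$ satisfies them and has $\Lambda(u',u')$ near $a'$. The unit vector $(u+u')/\sqrt2$ then gives a value near $(a+a')/2$.

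Choose $\zeta\in E^*$ with $\zeta\ge2$ on $R$. By compactness, $\zeta\Lambda(u,u)\ge|u|^2$ on one of the subspaces $Y$. Write $Y=\bigcap_{i\le k}\ker\phi_i$ with $\phi_i\in X^*$, and put $\pi=1-P(\ell')$. Decomposing $X$ as $Y$ plus a finite-dimensional complement shows that, for large $M$, the bounded quadratic form
$$q(x)=\zeta\Lambda(\pi x,\pi x)+M\sum_{i\le k}\phi_i(x)^2$$
is at least a positive multiple of $|x|^2$. This property survives a small change in the $\phi_i$. By Theorem 10 we may thus replace them by combinations of gradients at smooth points, which are definable as limits of difference quotients. Then $q$ is definable, and polarization gives the inner product. ∎

## 6. Undecidability of theories of non-Hilbertian spaces

We first transfer the formula $\mathsf{Code}$ to the dual. For a tuple $\bar a=(c_i,p_i)_{i\le2N}$ of scalars and vectors, define
$$\mathsf F_{\bar a}(v):=\sum_{i\le2N}c_i\lim_{b\downarrow0}\frac{\|p_i+bv\|-\|p_i\|}b.$$
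The limits always exist, by convexity. If the $p_i$ are smooth, then $\mathsf F_{\bar a}=\sum c_i\nabla(p_i)$.

Let $\mathsf{Code}^*_N$ be obtained from $\mathsf{Code}$ by replacing each of its five vector parameters by such a tuple. Each norm expression is replaced by the corresponding supremum; for instance, $\|x+ty+h\|$ becomes
$$\sup_{\|v\|\le1}\big|\mathsf F_{\bar x}(v)+t\mathsf F_{\bar y}(v)+\mathsf F_{\bar h}(v)\big|.$$
The result can be written as a formula of $\mathcal L_N$. Put $\mathsf{Nat}:=\mathsf{Nat}_{\mathsf{Code}}$ and $\mathsf{Nat}^*_N:=\mathsf{Nat}_{\mathsf{Code}^*_N}$. By Lemma 3, both define subsets of $\mathbb N$ in every normed space. Moreover:

**(a)** If $\rho(X)\ge3(n+1)$, then $\mathsf{Nat}$ holds of $0,\dots,n$ in $X$.

**(b)** If $\rho(X)\le N$ and $\rho(X^*)\ge3(n+1)$, then $\mathsf{Nat}^*_N$ holds of $0,\dots,n$ in $X$.

Statement (a) follows from Lemmas 3 and 4. For (b), apply Lemma 4 to $Y=X^*$. By Theorem 10, the resulting open set of parameters contains five functionals of the form $\mathsf F_{\bar a}$, so Lemma 3 applies.

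**Theorem 13.** *Every real normed space defines $\mathbb N$ without parameters, or defines with parameters an inner product inducing an equivalent norm.*

**Proof:** If $\rho(X)=\infty$, then $\mathsf{Nat}$ defines $\mathbb N$ by (a). If $\rho(X)\le N$ and $\rho(X^*)=\infty$, then $\mathsf{Nat}^*_N$ defines $\mathbb N$ by (b). In the remaining case $X$ is Hilbertian by Corollary 6, and Theorem 12 applies. ∎

**Corollary 14.** *A normed space has an equivalent norm with a decidable theory iff it is Hilbertian. If a class $\mathcal C$ contains a non-Hilbertian space, then there is a primitive recursive reduction of second-order arithmetic to $\mathrm{Th}(\mathcal C)$.*

**Proof:** A non-Hilbertian space defines $\mathbb N$ under every equivalent norm, by Theorem 13. Now use the two results of SAH quoted in Section 2.1. ∎

For the usual separable spaces this determines the many-one degree exactly. The spaces $c_0$ and $C[0,1]$, and the spaces $\ell_p$ and $L_p[0,1]$ for rational $p\ge1$, can be coded in second-order arithmetic by Cauchy sequences. Except when $p=2$, their theories are therefore many-one equivalent to second-order arithmetic.

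**Theorem 15.** *Let $\mathcal C$ be a class of normed spaces. If $\mathrm{Th}(\mathcal C)$ is recursively enumerable, in particular if it is decidable, then $\sup_{X\in\mathcal C}D(X)<\infty$.*

**Proof:** Suppose $D$ is unbounded on $\mathcal C$. If $\rho$ has no finite bound on $\mathcal C$, let $\nu$ be $\mathsf{Nat}$. If $\rho\le N$ on $\mathcal C$, then $\rho(X^*)$ has no finite bound by Corollary 6, and we let $\nu$ be $\mathsf{Nat}^*_N$. In both cases $\nu$ defines a subset of $\mathbb N$ in every member of $\mathcal C$. By (a) or (b), each finite subset of $\mathbb N$ is contained in one of these sets.

For a polynomial $p$ with integer coefficients, the sentence
$$\forall x_1\dots x_k\ \big(\nu(x_1)\wedge\dots\wedge\nu(x_k)\Rightarrow p(x_1,\dots,x_k)\ne0\big)$$
therefore belongs to $\mathrm{Th}(\mathcal C)$ iff $p$ has no zero in $\mathbb N^k$. The set of such polynomials is not recursively enumerable (Matiyasevich, 1970). ∎

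The bound must depend on the class, since $\ell_\infty^n$ has a decidable theory and $D(\ell_\infty^n)=\sqrt n$. As $D(\ell_p^n)=n^{|1/2-1/p|}$, the class $\{\ell_p^n:n\ge1\}$ has a decidable theory only for $p=2$.

## 7. Related work and concluding remarks

The closest earlier work is SAH, which supplies the language, the decision procedure for inner product spaces and the passage from a definition of $\mathbb N$ to second-order arithmetic. The use of Diophantine equations in Theorem 15 also follows that paper. Its final section describes Bondi's earlier proof that the theory of all normed spaces is undecidable. Shelah and Stern (1978) showed that first-order sentences about Banach spaces can have the strength of quantification over countable sets. These negative results depend on constructing suitable spaces, whereas here the space is given and the coding has to be found inside it. Feldman (2026) studies the related question of elementary equivalence for finite-dimensional convex bodies.

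Definability of $\mathbb N$ is a well-established dividing line for expansions of the real field; see Hieronymi (2010), Fornasiero (2011), and Hieronymi and Walsberg (2021). The last two papers show that continuous definable functions of finitely many real variables are generically $C^k$ when $\mathbb N$ is not definable. That work suggested the form of Theorem 13, although our proof does not use its results.

Corollary 6 is an isomorphic counterpart, for arbitrary rank, of the Blaschke–Kakutani theorem. Rank 2 gives a norm-one projection onto every plane, and in dimension at least 3 this characterizes inner product spaces; see Amir (1986). The polynomial norms of Reznick (1979) all have finite rank. Meshkov (1978) obtained a Hilbertian conclusion from second-order smoothness of a space and its dual, while our hypothesis involves no smoothness. Timorin (2011) studies maps that send lines into hyperplanes through an associated map on the space of lines, which plays a role like that of $W$ in Section 5.

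Two natural questions remain open here. First, our characterization is isomorphic. Hilbertian spaces can still define $\mathbb N$, as the 2-dimensional example of SAH shows, and we have not classified the decidable norms up to isometry. Theorem 13 reduces that problem to the study of expansions of an inner product space. Second, our formulas multiply vectors by variable scalars, so they do not determine which spaces have a decidable additive theory.
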